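\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\title{Many-body dark solitons in a Bose gas of hard rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exact many-body dark solitons are known for point-like impenetrable bosons, whose density is that of free fermions. These solitons are shown to delocalize as soon as the particles have a non-zero diameter. Solitons based on a different mechanism are then constructed for the quantum hard-rod gas, at any diameter, any density below close packing and any velocity. They are exactly shape-invariant in the thermodynamic limit, their tails decay faster than any power, and the number of missing particles is found in closed form. For point-like particles the possible profiles are classified. The soliton of the quintic Gross-Pitaevskii equation turns out to be an exact many-body profile if and only if it displaces at most one quarter of a particle.
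\end{abstract}
\maketitle

\section{Introduction}

A dark soliton is a localized depletion of an otherwise uniform fluid which travels at fixed speed and keeps its shape. In a repulsive one-dimensional Bose gas such solutions exist at the level of the Gross-Pitaevskii equation (GPE), both in its cubic form and in the quintic form proposed for strong coupling \cite{kolo}. Structures of this kind have been observed in elongated condensates \cite{burger}.

Their status in the linear many-body theory is less clear. Superpositions of Lieb's hole excitations \cite{lieb} have a density notch, but the notch spreads \cite{sato,brand}. Recent multi-hole wave packets are long lived at any contact repulsion, and their lifetime can be made to diverge by narrowing the momentum window, which widens the notch \cite{sarvi}. Notches also appear in single measurements on uniform states, at random positions \cite{syrwid}. Exactly stationary notches are known for the Tonks-Girardeau (TG) gas of point-like impenetrable bosons. Girardeau and Wright obtained one by filling only odd orbitals \cite{gw} (see also \cite{buljan}). Tettamanti and Parola found a family of moving solitons with oscillating power-law tails, which resemble the GPE solution, and suggested that their procedure extends to other fluids \cite{tp}. These exact solutions rely on the density being a one-body observable of free fermions. To our knowledge, none has been found for a short-range repulsive gas without this property.

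Here we study bosons with a hard core of diameter $a>0$, a model for dense one-dimensional liquids \cite{motta}. Their Hamiltonian still maps onto free fermions \cite{nagamiya,gir}, but each collision produces a displacement, and the density becomes a non-local many-body operator \cite{panfil}. We will see that this delocalizes the solitons of \cite{gw,tp} for every $a>0$.

Our main result is that exact solitons exist nonetheless. \emph{For every $a>0$, every density $0<n_\infty<1/a$ and every velocity $v$, there is a sequence of states whose exact evolution becomes, in the thermodynamic limit, a rigid translation of the joint distribution of all positions. The fluid is at rest at infinity, the density $n(x-vt)$ is smooth and approaches $n_\infty$ faster than any power, and the number of missing particles is}
\begin{equation}
N_d=\int dx\,[n_\infty-n(x)]=a\,(1-an_\infty)^2\,\sigma^2>0 ,
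\label{main}
\end{equation}
\emph{with $\sigma^2$ given by Eq.~(\ref{sig1}) or (\ref{sig2}).} For $v=0$ the states are pure and the core can be made arbitrarily dark. For $v\ne0$ they are ensembles over two internal phases. We begin with the case $a=0$, where we determine all the possible profiles. Throughout, $\hbar=m=1$ and $\hat d(q)=\int dx\,e^{-iqx}d(x)$.

\section{Point-like particles}

On a ring of length $L$, the density and current of $N$ TG bosons equal those of free fermions with momenta spaced by $2\pi/L$ \cite{gir}. Consider any state, pure or mixed, which is stationary in the frame moving with velocity $v$. Then $\gamma_{kk'}=\langle c^\dagger_{k'}c_k\rangle$ vanishes unless $k'=k$ or $k+k'=2v$, so $\gamma$ splits into blocks of size at most two. Since $0\le\gamma\le1$, the off-diagonal elements obey
\[
|\gamma_{kk'}|\le\tfrac12,\qquad 2|\gamma_{kk'}|\le\gamma_{kk}+\gamma_{k'k'} .
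\]
In $n(x)=L^{-1}\sum\gamma_{kk'}e^{i(k-k')x}$ the non-zero wave numbers $q=k-k'$ lie on a lattice of spacing $4\pi/L$, and each comes from one ordered pair. Hence any profile $n_\infty-d(x)$ obtained for $L\to\infty$, $N/L\to n_\infty$ satisfies
\begin{equation}
|\hat d(q)|\le\frac14,\qquad n_d\equiv\int\frac{dq}{2\pi}\,|\hat d(q)|\le n_\infty .
\label{class}
\end{equation}

Conversely, let $d$ be real and integrable and satisfy (\ref{class}). In the co-moving frame, select a local fraction $4|\hat d(2k)|$ of the positive momenta. For instance, retain $k$ whenever the running sum of $4|\hat d(2k)|$ reaches a new integer, up to a cutoff which diverges slowly with $L$. Put one fermion in each corresponding orbital $\sqrt{2/L}\,\sin[kx+\frac12\arg\hat d(2k)]$. The density converges to
\[
\int_0^\infty\frac{dk}{2\pi}\,4|\hat d(2k)|\left\{1-\cos[2kx+\arg\hat d(2k)]\right\}=n_d-d(x).
\]
The remaining density $n_\infty-n_d$ is supplied by plane waves from the unused doublets $\pm k$. These are available at arbitrarily large $|k|$, because $\hat d$ is integrable. If $n_d<n_\infty$, a suitable proportion of the two directions therefore gives any prescribed current $j$. The resulting Slater determinant maps onto an exact eigenstate of the ring.

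In summary, \emph{an integrable depletion $d$ is the profile of an exact TG soliton if and only if (\ref{class}) holds, and for $n_d<n_\infty$ it can have any velocity relative to the fluid.} In particular $N_d\le1/4$. Power-law tails are not necessary: the black profile $n_\infty\tanh^2(x/\ell)$ has $\hat d\ge0$, $n_d=n_\infty$ and $\hat d(0)=2n_\infty\ell$, so it is exact whenever $\ell\le1/(8n_\infty)$.

The quintic GPE soliton \cite{kolo,tp}, with $\delta^2=1-(v/\pi n_\infty)^2$, has
\[
d(x)=\frac{3\delta^2n_\infty}{2+\sqrt{4-3\delta^2}\cosh(2\pi\delta n_\infty x)},\qquad
\hat d(2\pi\delta n_\infty s)=\sqrt3\,\frac{\sin\mu s}{\sinh\pi s},
\]
where $\tanh\mu=\sqrt3\,\delta/2$. The first condition in (\ref{class}) reads $\sqrt3\mu/\pi\le1/4$. It implies the second, since $|\sin\mu s|\le\mu|s|$ gives $n_d\le\sqrt3\mu\delta n_\infty/2\le\pi n_\infty/8$. Thus the GPE density and current, and with them the phase $\int dx\,j/n$, are reproduced \emph{exactly} by a many-body eigenstate in the thermodynamic limit if and only if
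\begin{equation}
\delta\le\frac{2}{\sqrt3}\tanh\frac{\pi}{4\sqrt3}\simeq0.49 .
\end{equation}

\section{Hard rods}

\subsection{Position of the soliton}

We now work on the line, with an even number of rods. Label them from left to right by half-integers $\nu$, symmetrically about zero. The change of variables
\begin{equation}
x_\nu=y_\nu+a\nu
\label{map}
\end{equation}
has unit Jacobian and turns the hard-core condition into a node at $y_\nu=y_{\nu+1}$. Every free-fermion solution $\Psi(y,t)$, restricted to the ordered sector, therefore gives an exact solution for the bosonic rods \cite{nagamiya,gir}. The labels are counted by the integer-valued imbalance
\[
D(y)=\frac12\sum_\nu{\rm sgn}(y-y_\nu),\qquad G(\theta,y)=\langle e^{i\theta D(y)}\rangle ,
\]
and $x_\nu<x$ if and only if $D(x-a\nu)>\nu$. We write $\rho(y)=\partial_y\langle D\rangle$ for the fermion density, $V(y)$ for the variance of $D(y)$, $P=1-P^\perp$ for the projector on $(-\infty,y)$, and $z=e^{i\theta}-1$.

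For a Slater determinant with one-body projector $\gamma$ we have the usual counting formula (cf.~\cite{levitov}) $G=e^{-i\theta N/2}\det(1+z\gamma P)$. If $\omega_i$ are the eigenvalues of $\gamma P\gamma$, then $|G|^2=\prod_i[1-4\omega_i(1-\omega_i)\sin^2\frac\theta2]$, whence
\begin{equation}
|G|\le e^{-2V\sin^2(\theta/2)},\qquad
V=\sum_i\omega_i(1-\omega_i)=\iint_{y'<y<y''}|\gamma(y',y'')|^2 .
\label{slater}
\end{equation}
The solitons of \cite{gw,tp}, and those constructed above, have $\gamma(y',y'')=\gamma_1(y'-y'')+\gamma_2(y'+y'')$, with $\gamma_1\to0$ at infinity and $\gamma_2\not\equiv0$. The integral in (\ref{slater}) then diverges. By Fatou's lemma, $V\to\infty$ along any sequence of Slater determinants whose kernels approach $\gamma$ pointwise. Hence $\sup_m{\rm Prob}[D(0)=m]\le\int_{-\pi}^\pi|G|\,d\theta/2\pi\to0$. The map (\ref{map}) displaces the notch by $aD(0)$, so the probability of finding it in any interval of fixed length vanishes.

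We need instead states in which $D(0)$ has finite fluctuations in the infinite system. The thermodynamic limit will always mean the following. We take normalized clouds, indexed by a size $R$, whose fermion momenta lie in a fixed bounded interval. We require $\langle\exp i\sum_l\theta_lD(y_l)\rangle$ to converge as $R\to\infty$, for any finite set of points $y_l$ and locally uniformly for complex $\theta_l$. The joint distribution of the rod positions then converges. The rod imbalance $\mathcal N(x)=\frac12\sum_\nu{\rm sgn}(x-x_\nu)$ obeys $|\mathcal N(x)|\le|D(x)|$, so its mean converges too. It gives the density $n=\partial_x\langle\mathcal N\rangle$ and the current $j=-\partial_t\langle\mathcal N\rangle$.

\subsection{Density profile}

A quantity which decays faster than any power of $|y|$ will be called \emph{negligible}. Suppose that a limiting state has three properties, for some $c,\rho_0,\sigma^2>0$:
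\begin{itemize}
\item[(i)] $|G(\theta,y)|\le {\rm const}\times e^{-c|y|\sin^2(\theta/2)}$ for real $\theta$.
\item[(ii)] $\partial_y\ln G-\lambda_\pm(\theta)$ is negligible as $y\to\pm\infty$, uniformly in a complex disc around $\theta=0$, where $\lambda_\pm=i\rho_0\theta\mp\frac12\sigma^2\theta^2+O(\theta^3)$ is analytic.
\item[(iii)] $\int dy\,[\rho(y)-\rho_0]=0$.
\end{itemize}
We show that it contains a localized dip. The argument is modelled on the Fourier proof of the renewal theorem \cite{feller}.

Let $p_\nu(y)$ be the probability density of $y_\nu$. Since $D$ jumps from $\nu-\frac12$ to $\nu+\frac12$ at $y_\nu$,
\begin{equation}
n(x)=\sum_\nu p_\nu(x-a\nu),\qquad
S(\theta,y)\equiv\sum_\nu p_\nu(y)e^{i\nu\theta}=\frac{\partial_yG}{2i\sin(\theta/2)} .
\label{S}
\end{equation}
A related free-fermion representation of the correlations of uniform states appears in \cite{panfil}.

We first check regularity. If $\psi$ is the fermion field, then
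\[
\partial_ye^{i\theta D(y)}=2i\sin(\theta/2)\,\psi^\dagger(y)e^{i\theta D(y)}\psi(y).
\]
On states with bounded momenta, $\psi(y)$ and its derivatives are bounded operators. By iteration, all $y$-derivatives of $G$ are bounded, uniformly in $R$ and in real $\theta$. For the same reason the moments of $D(y)-D(0)$, and hence the $\theta$-derivatives of $G$, grow at most polynomially in $y$. The Sobolev inequality on unit squares extends the polynomial bound to mixed derivatives.

Now extend $\lambda_\pm$ from a small real interval to smooth $2\pi$-periodic functions $\sum_m\lambda_{\pm,m}e^{im\theta}$ with $\pm{\rm Re}\,\lambda_\pm<0$ for $\theta\notin2\pi\mathbb Z$. By (i) and (ii), $(\partial_y-\lambda_\pm)G$ is negligible as $y\to\pm\infty$, uniformly for all real $\theta$. So are its derivatives, by the interpolation inequality $|f'|\le2\sup|f|/h+h\sup|f''|$ on intervals whose length $h$ is a large inverse power of $|y|$. It also vanishes for $\theta\in2\pi\mathbb Z$, so it can be divided by $\sin(\theta/2)$.

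Take smooth steps $\chi_++\chi_-=1$, with $\chi_\pm\ge0$ supported in $\pm y>-1$. It follows that
\[
r_\pm(\theta,y)=(\partial_y-\lambda_\pm)(\chi_\pm S)=\sum_\nu r_{\pm,\nu}(y)e^{i\nu\theta}
\]
has coefficients which decay, with all their derivatives, faster than any power of $|y|+|\nu|$. Split $n=n_++n_-$, where $n_\pm(x)=\sum_\nu(\chi_\pm p_\nu)(x-a\nu)$. Evaluating the $\nu$-th coefficient at $y=x-a\nu$ and summing over $\nu$ gives
\[
n_\pm'(x)-\sum_m\lambda_{\pm,m}\,n_\pm(x-am)=Y_\pm(x)\equiv\sum_\nu r_{\pm,\nu}(x-a\nu),
\]
and $Y_\pm$ is a Schwartz function. An interval of length $a$ holds at most one rod, so $n_\pm$ is a tempered distribution, and
\begin{equation}
[iq-\lambda_\pm(-aq)]\,\hat n_\pm(q)=\hat Y_\pm(q)=\int dy\,e^{-iqy}\,r_\pm(-aq,y).
\label{renewal}
\end{equation}

The real part of the bracket vanishes only for $aq\in2\pi\mathbb Z$, where the bracket equals $iq$. Its only zero is therefore $q=0$, where, with $\kappa=1+a\rho_0$,
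\begin{equation}
\frac{1}{iq-\lambda_\pm(-aq)}=\frac1{i\kappa q}\pm\frac{a^2\sigma^2}{2\kappa^2}+O(q).
\label{pole}
\end{equation}
Thus $iq/[iq-\lambda_\pm(-aq)]$ is smooth with bounded derivatives, and $n_\pm'$ is a Schwartz function with integral $\hat Y_\pm(0)/\kappa$.

By (ii) and Cauchy's formula, $\rho-\rho_0$ and $V'\mp\sigma^2$ are negligible as $y\to\pm\infty$. Since $r_\pm(0,y)=(\chi_\pm\rho)'$, we get $\hat Y_\pm(0)=\pm\rho_0$. The rods counted by $n_+$ have $x_\nu>aD(-1)-1$, so $n_+(-\infty)=0$. Likewise $n_-(+\infty)=0$. We conclude that $n-n_\infty$ is a Schwartz function, with $n_\infty=\rho_0/\kappa$.

Its integral is the limit of $\hat n_++\hat n_-$ as $q\to0$. From (\ref{S}), $S=\rho+\frac{i\theta}2\partial_y\langle D^2\rangle+O(\theta^2)$, so that
\[
r_++r_-=\rho'+i\theta\,\partial_y\left[\tfrac12V'+\langle D\rangle(\rho-\rho_0)\right]+O(\theta^2).
\]
With (iii), this gives $\hat Y_++\hat Y_-=-ia\sigma^2q+O(q^2)$. Equations (\ref{renewal}) and (\ref{pole}) then yield
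\[
\int dx\,[n(x)-n_\infty]=-\frac{a\sigma^2}{\kappa}+\frac{\rho_0a^2\sigma^2}{\kappa^2}=-\frac{a\sigma^2}{\kappa^2}.
\]

In summary, \emph{properties (i)--(iii) with $\rho_0=n_\infty/(1-an_\infty)$ imply that $n-n_\infty$ is a Schwartz function satisfying (\ref{main}).} All the bounds depend only on the constants in the hypotheses. It remains to find shape-invariant states with these properties.

\section{Many-body solutions}

We use the plane waves $e^\pm_\varepsilon(y)=e^{\pm ik_\varepsilon y}/\sqrt{2\pi k_\varepsilon}$, with $k_\varepsilon=\sqrt{2\varepsilon}$, which are normalized to $\delta(\varepsilon-\varepsilon')$. Two preliminary facts will serve to verify (ii).

The first concerns a half-line equation, which we treat by iteration as in \cite{kac}. Let $f(k)$ and $\zeta(k)$ be smooth with values in $[0,1]$, let $f$ have compact support, and regard functions of $k$ as convolution operators. Consider
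\begin{equation}
(1+zgP)\,\xi_y=g\,\delta_y,\qquad g=fb,\qquad b=\frac1{1+z\zeta(1-f)},
\label{wh}
\end{equation}
where $\delta_y$ is the delta function at $y$. The solution $\xi_y$ is a translate of $\xi_0$. For small complex $\theta$ the Neumann series converges in $L^1$. So do all its moments, since a given moment of the $l$-th term costs only a power of $l$. Hence $h_y=\delta_y-zP\xi_y$ has a smooth Fourier transform, and $\xi_y=gh_y$. The first two terms of the series give
\begin{align}
\lambda(\theta)\equiv z\,\xi_y(y)&=\int\frac{dk}{2\pi}\left[zg-\frac{z^2g^2}2\right]+O(\theta^3)\nonumber\\
&=\int\frac{dk}{2\pi}\left[i\theta f-\frac{\theta^2}2(1-2\zeta)f(1-f)\right]+O(\theta^3).
\label{lambda}
\end{align}

The second concerns an operator which changes the momentum $k$ into $\tilde k(k)$, with a smooth, compactly supported amplitude. Applied to $h_y$, it gives a function of $y'$ of the form $\int dk\,A(k)e^{i(\tilde ky'-ky)}$. Repeated integration by parts shows that this decays faster than any power of $|y|+|y'|$ in any region where
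\begin{equation}
\Big|y'\frac{d\tilde k}{dk}-y\Big|\ge c\,(|y|+|y'|)\quad\text{on the support of }A .
\label{nsp}
\end{equation}

\subsection{Soliton at rest}

The imbalance $D(0)$ does not change when a right mover and a left mover cross the origin together. Their arrival times can be locked to each other in a stationary state, because the difference of the arrival times commutes with the total energy. We therefore take the pair wavefunction
\begin{equation}
F(y,y')=\int_0^Ed\varepsilon\,w(\varepsilon)\left[e^+_\varepsilon(y)\,e^-_{E-\varepsilon}(y')-e^-_{E-\varepsilon}(y)\,e^+_\varepsilon(y')\right],
\label{F}
\end{equation}
where $w\not\equiv0$ is real, smooth and compactly supported in $(0,E)$, and form the paired state
\begin{equation}
|F\rangle=\exp\Big[\frac12\iint F(y,y')\,\psi^\dagger(y)\psi^\dagger(y')\Big]|0\rangle .
\label{bcs}
\end{equation}
Its $N$-rod component is the Pfaffian ${\rm Pf}[F(x_\nu-a\nu,\,x_{\nu'}-a\nu')]$ in the ordered sector. This is an exact generalized eigenfunction with energy $NE/2$.

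Viewed as an operator, $F$ is bounded and $FF^\dagger$ is diagonal in momentum. The occupation $f=FF^\dagger/(1+FF^\dagger)$ equals $w^2/(1+w^2)$ at both $k_\varepsilon$ and $-k_{E-\varepsilon}$. We set
\begin{equation}
\rho_0=\int\frac{dk}{2\pi}f,\qquad
\sigma^2=\int\frac{dk}{2\pi}f(1-f)=\int_0^E\frac{d\varepsilon}{2\pi}\frac{w^2}{(1+w^2)^2}\Big[\frac1{k_\varepsilon}+\frac1{k_{E-\varepsilon}}\Big].
\label{sig1}
\end{equation}
Any $\rho_0>0$ is reached by rescaling the energies.

\emph{Thermodynamic limit.} Let $\phi_+(y,s)$ and $\phi_-(y,s)$ be the free evolutions, at time $s$, of $\int d\varepsilon\,w\,e^+_\varepsilon$ and $\int d\varepsilon\,\tilde w\,e^-_\varepsilon$. Here $\tilde w$ is smooth and compactly supported in $(0,\infty)$, with $\tilde w(E-\varepsilon)=1$ on the support of $w$. The finite clouds are the normalized states (\ref{bcs}) built from
\[
F_R(y,y')=\int_{-R}^R\frac{ds}{2\pi}\,e^{iEs}\left[\phi_+(y,s)\phi_-(y',s)-\phi_-(y,s)\phi_+(y',s)\right].
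\]
The operator $F_R$ is trace class. By Plancherel's theorem, the kernels $\phi_\pm(y,s)$ define bounded maps from $L^2(ds)$ to $L^2(dy)$. Hence $F_R$ and $F_R^\dagger$ are uniformly bounded and converge strongly to $F$ and $F^\dagger$.

For large $|s|$ the two packets lie on opposite sides of any fixed point $y$, up to a norm smaller than any power of $1/|s|$. The blocks $PF_RP$ and $P^\perp F_RP^\perp$ therefore converge \emph{in trace norm}, to $F_<=PFP$ and $F_>=P^\perp FP^\perp$.

The operator $e^{i\theta D(y)}$ replaces $F$ by $uFu$, with $u=e^{-i\theta/2}(1+zP)$, and
\[
uFu-F=(e^{i\theta}-1)F_<+(e^{-i\theta}-1)F_> .
\]
For antisymmetric Hilbert-Schmidt kernels, the overlap of two paired states obeys $\langle A|B\rangle^2=\det(1+A^\dagger B)$ \cite{onishi}. Thus, at finite $R$,
\begin{equation}
G^2=\frac{\det(1+F^\dagger uFu)}{\det(1+F^\dagger F)}=\det(1+X),\quad X=(1+F^\dagger F)^{-1}F^\dagger(uFu-F).
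\label{det}
\end{equation}
The operator $X$ converges in trace norm, so $G^2$ converges locally uniformly in complex $\theta$. So does $G$, which is entire and equals $1$ at $\theta=0$. For several points $y_l$, $u$ is a product of factors and $uFu-F$ telescopes into terms of the same kind. The limit therefore exists. Its fermion density is the constant $\rho_0$, which gives (iii).

Evolution for a time $t$ multiplies $F_R$ by $e^{-iEt}$, which drops out of (\ref{det}), and shifts the integration window to $[t-R,t+R]$. The limit is thus \emph{independent of time}, and it is attained uniformly for $|t|\le R/2$. In particular $j=0$.

\emph{Property (i).} We use Hua's identity \cite{hua}
\begin{multline*}
(1+B^\dagger A)(1+A^\dagger A)^{-1}(1+A^\dagger B)\\
=1+B^\dagger B-(B-A)^\dagger(1+AA^\dagger)^{-1}(B-A)
\end{multline*}
with $A=F_R$ and $B=uF_Ru$. Taking determinants gives $|G|^4=\det(1-T^\dagger T)\le e^{-\|T\|_2^2}$, where $T=(1+AA^\dagger)^{-1/2}(B-A)(1+B^\dagger B)^{-1/2}$ and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Since $F_R$ is uniformly bounded, the limit obeys
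\[
|G|\le\exp\left[-c\,\sin^2(\theta/2)\left(\|F_<\|_2^2+\|F_>\|_2^2\right)\right].
\]
The sum in the exponent grows at least linearly in $|y|$, because
\begin{equation}
\partial_y\left(\|F_<\|_2^2-\|F_>\|_2^2\right)=2\int dy'|F(y,y')|^2=2\int\frac{dk}{2\pi}\frac f{1-f}
\label{growth}
\end{equation}
is a positive constant.

\emph{Property (ii).} When (\ref{det}) is differentiated in $y$, the two factors $u$ contribute equally, since $F^T=-F$. The result is $\partial_y\ln G=z\,\Xi(y)$, where
\begin{equation}
[1+M(1+zP)]\,\Xi=M\delta_y,\qquad M=F(P+e^{-i\theta}P^\perp)F^\dagger .
\label{Xi}
\end{equation}
The operator in brackets is $1+FF^\dagger+O(\theta)$, so it has a uniformly bounded inverse for small $\theta$. All momenta are bounded, so $\delta_y$ may be replaced by a square-integrable function, and $\Xi(y)$ is controlled by the $L^2$ norm of $\Xi$. By strong convergence, the formula survives the limit $R\to\infty$.

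Let $M_+=FF^\dagger$ and $M_-=e^{-i\theta}FF^\dagger$. If $M$ is replaced by $M_\pm$, Eq.~(\ref{Xi}) becomes (\ref{wh}) with $g=M_\pm/(1+M_\pm)$. This corresponds to $\zeta=0$ for the upper sign and $\zeta=1$ for the lower one. Inserting $\xi_y$ into the true equation leaves the remainder $(M-M_\pm)(g-1)h_y$, where
\[
M-M_+=(e^{-i\theta}-1)FP^\perp F^\dagger,\qquad M-M_-=(1-e^{-i\theta})FPF^\dagger .
\]
Now $F^\dagger$ changes $k$ into $\tilde k={\rm sgn}(k)\sqrt{2E-k^2}$, so $d\tilde k/dk<0$ and (\ref{nsp}) holds whenever $yy'\ge0$. Physically, the partner of a particle at $y$ lies on the other side of the origin. The remainder is therefore negligible in $L^2$ as $y\to\pm\infty$, and so is $\Xi(y)-\xi_y(y)$. Equation (\ref{lambda}) gives (ii), with $\sigma^2$ as in (\ref{sig1}). This proves the main result for $v=0$.

\emph{Black limit.} Take $w(\varepsilon)=\eta\,w_1(\varepsilon/E)$ and let $\eta\to0$, raising $E$ so as to keep $\rho_0$ fixed. A change of $E$ is a dilation about the origin, so at $y=0$ both $\|F_<\|_2$ and $\|F_>\|_2$ are $O(\eta)$. For fixed $y\ge0$, monotonicity and (\ref{growth}) then give $\|F_>\|_2^2=O(\eta^2)$ and $\|F_<\|_2^2=2\rho_0y+O(\eta^2)$.

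It follows that $\|X\|_2=O(\eta)$ and $\ln G^2={\rm Tr}X+O(\eta^2)$. Moreover $(1+F^\dagger F)^{-1}F^\dagger=F^\dagger-F_1^\dagger$, where $F_1$ has the form (\ref{F}) with amplitude $w^3/(1+w^2)$. By the same estimate its two blocks have norm $O(\eta^2)$. Hence $\ln G\to\rho_0yz$, so $D(y)$ becomes a Poisson variable, and likewise $-D(-y)$. By (\ref{S}), the profile converges weakly to that of classical rods on the two sides of a wall:
\begin{equation}
n(x)\to\rho_0\sum_{m\ge0,\ \ell_m>0}\frac{\ell_m^{\,m}}{m!}\,e^{-\ell_m},\qquad \ell_m=\rho_0\left[|x|-\left(m+\tfrac12\right)a\right].
\end{equation}
It vanishes on the whole interval $|x|<a/2$, although no external potential is present.

\subsection{Moving soliton}

A moving soliton is crossed by a net flux of particles, which must not make the fluctuations of $D$ grow. We let regular trains of orthogonal wave packets carry the flux, as in the theory of noiseless conductors \cite{martin}. The packets are shaped with Meyer's smooth window \cite{meyer}.

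Fix $\varepsilon_0>0$ and $0<\Delta<\Omega_\pm$. Let $\beta_\pm(\varepsilon)$ be smooth functions which rise from $0$ to $1$ on the \emph{lower edge} $[\varepsilon_0,\varepsilon_0+\Delta]$ and equal $1$ up to $\varepsilon_0+\Omega_\pm$. They return to $0$ on an \emph{upper edge} according to $\beta_\pm^2(\varepsilon+\Omega_\pm)=1-\beta_\pm^2(\varepsilon)$, and vanish elsewhere. The orbitals
\[
\phi^\pm_m=\int\frac{d\varepsilon}{\sqrt{\Omega_\pm}}\,\beta_\pm(\varepsilon)\,e^{2\pi i(m-\tau_\pm)\varepsilon/\Omega_\pm}\,e^\pm_\varepsilon,\qquad m\in\mathbb Z,
\]
are orthonormal, because the translates of $\beta_\pm^2$ by multiples of $\Omega_\pm$ sum to one. Time evolution only advances the two phases, $\tau_\pm(t)=\tau_\pm+\Omega_\pm t/2\pi$.

By Poisson summation, the projector on all the orbitals is $\gamma=f+C$. Here $f(\pm k_\varepsilon)=\beta_\pm^2(\varepsilon)$, while
\[
C=\sum_\pm e^{-2\pi i\tau_\pm}\int d\varepsilon\,\beta_\pm(\varepsilon)\beta_\pm(\varepsilon+\Omega_\pm)\,|e^\pm_{\varepsilon+\Omega_\pm}\rangle\langle e^\pm_\varepsilon|+{\rm h.c.}
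\]
exchanges the two edges. We set $\rho_0=\int f\,dk/2\pi$, $J=(\Omega_+-\Omega_-)/2\pi$ and
\begin{equation}
\sigma^2=\sum_\pm\int_{\varepsilon_0}^{\varepsilon_0+\Delta}\frac{d\varepsilon}{2\pi}\,\beta_\pm^2(1-\beta_\pm^2)\Big[\frac1{k_\varepsilon}-\frac1{k_{\varepsilon+\Omega_\pm}}\Big]>0 .
\label{sig2}
\end{equation}
Every pair $(J,\rho_0)$ occurs. Indeed, at fixed $J$ we can make $\rho_0$ arbitrarily large by increasing both $\Omega_\pm$, and then lower it continuously towards zero by increasing $\varepsilon_0$.

\emph{Thermodynamic limit.} The finite clouds are the Slater determinants of the orbitals with $|m|\le R$. Give the orbital $l=(m,\pm)$ the sign $s_l=\pm1$ if $m\ge0$, and the opposite sign if $m<0$. The signs sum to zero, so
\begin{equation}
G=\det\langle\phi_{l'}|u|\phi_l\rangle=\det\left[\delta_{l'l}+\langle\phi_{l'}|\,e^{-i\theta s_l/2}u-1\,|\phi_l\rangle\right].
\label{det2}
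\end{equation}
For large $|m|$ the packet $\phi_l$ lies on the side where $u=e^{i\theta s_l/2}$, up to a norm smaller than any power of $1/|m|$. Hence $\sum_l\|(e^{-i\theta s_l/2}u-1)\phi_l\|<\infty$. The correction to the identity converges in trace norm, so (\ref{det2}) converges locally uniformly in complex $\theta$. The same holds for several points.

\emph{Properties (i)--(iii).} The counting formula gives $\partial_y\ln G=z\,\Xi(y)$, with $(1+z\gamma P)\Xi=\gamma\delta_y$. For small $\theta$ this passes to the limit as before. We try the approximate solution $\gamma bh_y=\xi_y+Cbh_y$. Using $b-1=-z(1-f)\zeta b$, and $\gamma(1-f)=\gamma C$, which follows from $\gamma^2=\gamma$, we find
\begin{align}
(1+z\gamma P)\gamma bh_y-\gamma\delta_y&=\gamma\,[\,b-1+zPCb\,]\,h_y\nonumber\\
&=z\gamma\,(PC-C\zeta)\,bh_y .
\label{rem}
\end{align}
The operator $C$ changes $k$ into $\tilde k$ with $d\tilde k/dk=k/\tilde k>0$. This ratio is smaller than $1$ on the lower edges and larger than $1$ on the upper ones. For $y\to+\infty$, condition (\ref{nsp}) thus holds on $y'\le y$ for the lower edges and on $y'\ge y$ for the upper ones.

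We accordingly choose $\zeta=0$ on the lower edges and $\zeta=1$ on the upper ones, and make the opposite choice for $y\to-\infty$. Then both (\ref{rem}) and $(Cbh_y)(y)$ are negligible, and (\ref{lambda}) gives (ii) with $\sigma^2$ as in (\ref{sig2}). In particular $V(y)=\sigma^2|y|+O(1)$, so (i) follows from (\ref{slater}). Finally, $k_{\varepsilon+\Omega_\pm}-k_\varepsilon$ is positive and has a non-zero derivative. Hence $\rho(y)-\rho_0=C(y,y)$ is the Fourier transform of a smooth function vanishing near zero, which gives (iii). All the estimates are uniform for $\tau_\pm\in[0,1]$.

\emph{Rigid motion.} Increasing $\tau_\pm$ by one leaves the infinite set of orbitals unchanged and reverses one sign $s_l$ in (\ref{det2}). Its only effect on the distribution is therefore $D\to D\mp1$, which by (\ref{map}) means $\mathcal N(x)\to\mathcal N(x\pm a)\mp1$. With $\tau=\tau_+-\tau_-$, the joint distribution of the variables $\mathcal N(x-a\tau)+\tau$ is thus periodic in both phases. Let $\mathcal M(x)$ be their mean, averaged over the two periods.

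Now draw the initial phases uniformly from $[0,1]^2$ and translate each cloud by $a\tau(0)$. Since $\tau(t)=\tau(0)+Jt$ and the uniform measure on the phases is invariant, the joint distribution of all the rods moves rigidly with velocity $-aJ$. Furthermore $\langle\mathcal N(x,t)\rangle=\mathcal M(x+aJt)-Jt$, so
\[
n=\mathcal M'(x+aJt),\qquad j=J-aJ\,n .
\]
The distant fluid has velocity $J/n_\infty-aJ$. In its rest frame the profile moves with
\begin{equation}
v=-J/n_\infty ,
\end{equation}
which can take any value. The bounds on $n-n_\infty$ are uniform in the phases and $N_d$ does not depend on them, so both survive the average. This completes the proof of the main result.

\section{Conclusions}

Exact dark solitons exist in the Bose gas of hard rods at every diameter, density and velocity, with rapidly decaying tails and with the depletion (\ref{main}). Their origin differs from that of the TG solitons. For $a=0$ the notch is a one-body interference pattern, restricted by (\ref{class}). For $a>0$ such a pattern is delocalized by the fluctuations of the particle imbalance, and a soliton arises instead when these fluctuations remain finite. In the paired state the fermion density is exactly uniform, so the notch is due entirely to correlations. A related link between bounded fluctuations and broken translational symmetry is known for one-dimensional point processes \cite{agl}.

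As in \cite{tp}, the background is an excited state of the uniform gas. Our moving solitons are rigid only after the average over the two phases, although each pure member of the ensemble carries a localized dip with the same $N_d$ at all times. We have not addressed the preparation of these states. The construction also uses the fact that the collisional displacement is independent of momentum, so it leaves open the existence of exact solitons in the Lieb-Liniger gas at finite coupling.

\end{document}
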